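\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bx}{\mathbf x}
\newcommand{\be}{\mathbf e}
\newcommand{\bj}{\mathbf j}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\ve}{\varepsilon}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\conv}{\operatorname{conv}}

\title{\textbf{\large Positivity Condition and Polyhedral Realization of Crystal Bases\\ for Symmetrizable Kac-Moody Algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

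\begin{document}
\maketitle

\begin{abstract}
Kanakubo and Nakashima proved that, for classical Lie algebras, adapted sequences satisfy the positivity condition for the polyhedral realization of $B(\infty)$. We prove this for every symmetrizable Kac-Moody algebra, and show that the defining inequalities are given by monomial crystals of the Langlands dual algebra. This settles a conjecture of Kanakubo. We then characterize the sequences all of whose tails satisfy the positivity condition. Finally, for an arbitrary sequence, with or without positivity, we describe the image of the Kashiwara embedding by linear inequalities attached to Berenstein-Zelevinsky trails.
\end{abstract}

\section{Introduction}

Let $\g$ be a symmetrizable Kac-Moody algebra with index set $I$. An infinite sequence $\iota=(\cdots,i_2,i_1)$ in $I$ gives rise to the Kashiwara embedding $\Psi_\iota:B(\infty)\hookrightarrow\Z^\infty$ \cite{K2}, and it is a basic problem to describe its image by linear inequalities. Nakashima and Zelevinsky \cite{NZ} generated a set $\Xi_\iota$ of linear functions from the coordinates. They proved that $\Xi_\iota$ cuts out the image whenever $\iota$ satisfies the \emph{positivity condition}. This condition involves the whole of $\Xi_\iota$, and it has been verified type by type. The sequence $(\cdots,n,\cdots,1,n,\cdots,1)$ was treated for finite and classical affine types in \cite{NZ,H1,H2}. Kanakubo and Nakashima \cite{KN1} introduced adapted sequences, proved their positivity in types A, B, C, D, and expressed $\Xi_\iota$ by column tableaux. Kanakubo \cite[Conjecture 4.1]{Ka2} conjectured that, for every $\g$ and every adapted $\iota$, the image is cut out by the monomial realizations of the fundamental crystals of the Langlands dual algebra $\g^L$. He proved this for classical finite types, classical affine types and rank $2$.

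This article contains three results, each valid for all symmetrizable $\g$.
\begin{enumerate}
\item Every adapted sequence satisfies the positivity condition, and Kanakubo's conjecture is true (Theorem \ref{thmA}). The ample condition for $B(\lambda)$ follows (Corollary \ref{corA}); for classical Lie algebras it was proved in \cite{KN2}.
\item The positivity condition holds for $\iota$ and all its tails if and only if $\iota$ is \emph{weakly adapted}, that is, between consecutive occurrences of a letter each neighbouring letter occurs at most once. If no product $a_{ij}a_{ji}$ is $1$, $2$ or $3$, this is also equivalent to positivity of $\iota$ alone (Theorem \ref{thmB}).
\item For \emph{every} $\iota$, the image of $\Psi_\iota$ and the functions $\ve_i^*$ are described by the linear functions attached to trails in the fundamental modules of $\g^L$ (Theorem \ref{thmC}).
\end{enumerate}
The third result is due to Berenstein and Zelevinsky \cite{BZ} in finite type. For general Kac-Moody algebras, Joseph \cite{J} obtained a description by trails under the hypothesis that there are no `false trails'. We need no such hypothesis, but unlike \cite{J} we do not enumerate the trails combinatorially.

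To illustrate the first result, let $I=\{1,2,3\}$, $a_{ij}=-2$ for all $i\ne j$, and $\iota=(\cdots,3,2,1,3,2,1)$. Write $x_{s,i}=x_{3(s-1)+i}$. The monomial crystal generated by $x_{s,1}$, written additively, begins with
\begin{gather*}
x_{s,1},\qquad 2x_{s,2}+2x_{s,3}-x_{s+1,1},\qquad x_{s,2}+4x_{s,3}+x_{s+1,1}-x_{s+1,2},\\
2x_{s,2}+x_{s,3}+x_{s+1,1}+2x_{s+1,2}-x_{s+1,3}.
\end{gather*}
The image of $\Psi_\iota$ consists of the points at which all members of the crystals generated by the $x_{s,i}$ ($s\ge1$, $i\in I$) are non-negative.

Several ideas are borrowed. The linear algebra in Sect.~\ref{stab} is that of Nakajima's graded quiver varieties \cite{Nj1}, combined with the unfolding of Cartan matrices \cite[14.1]{L}. The identification with monomial crystals has a prototype in \cite[\S3]{Nj2}, which treats $q$-characters of type ADE, and it uses the right-negativity argument of \cite{FM}. The proof of Theorem \ref{thmC} uses geometric lifting and tropicalization as in \cite{BK,BZ,N2}.

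Sect.~2 recalls polyhedral realizations and introduces weakly adapted sequences. The main results are stated in Sect.~3. In Sect.~4 we construct sets of linear functions which are stable under the operators $S_k$. The theorems are proved in Sect.~5.

\section{Crystals and polyhedral realizations}

\subsection{Notations}

Let $I=\{1,\dots,n\}$ with $n\ge2$, and let $a_{ij}=\langle h_i,\alpha_j\rangle$ be the entries of the Cartan matrix of $\g$. We denote by $W$ the Weyl group and by $P_+$ the set of dominant integral weights. We write $i\sim j$ if $a_{ij}<0$. In that case the order $m_{ij}$ of $s_is_j$ is $3,4,6$ or $\infty$ according as $a_{ij}a_{ji}$ is $1,2,3$ or at least $4$.

The algebra $\g^L$ has the transposed Cartan matrix. Its Chevalley generators, simple roots and fundamental weights are denoted by $E_i,F_i,H_i$, by $\alpha_i^L$ and by $\varpi_i$. Thus $\langle H_j,\alpha^L_i\rangle=a_{ij}$.

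Let $\Z^\infty$ be the group of finitely supported integer sequences $\bx=(\cdots,x_2,x_1)$, with standard basis $\be_k$. The symbol $x_k$ also stands for the $k$-th coordinate function, and linear functions are written $\psi=\sum_k\psi_kx_k$.

\subsection{Kashiwara embedding}

We use the conventions of \cite{K1,K2}. The crystal $B_i=\{(m)_i\mid m\in\Z\}$ has $\mathrm{wt}(m)_i=m\alpha_i$, $\varphi_i((m)_i)=m$, $\ve_i((m)_i)=-m$ and $\te_i(m)_i=(m+1)_i$. On it $\ve_j=\varphi_j=-\infty$ for $j\neq i$. In a tensor product,
\[
\varphi_j(b_1\otimes b_2)=\max\bigl(\varphi_j(b_2),\ \varphi_j(b_1)+\langle h_j,\mathrm{wt}\,b_2\rangle\bigr),
\]
and $\te_j$ acts on $b_1$ if $\varphi_j(b_1)\ge\ve_j(b_2)$ and on $b_2$ otherwise.

Let $u_\infty$ be the highest element of $B(\infty)$. Let $\te_i^*$ and $\ve_i^*$ be the conjugates of $\te_i$ and $\ve_i$ by Kashiwara's involution. Put $\te_i^{\max}b=\te_i^{\,\ve_i(b)}b$ and $\theta_ib=(\te_i^*)^{\ve_i^*(b)}b$.

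\begin{thm}[\cite{K2}]\label{kas}
The map $\Psi_i(b)=\theta_ib\otimes(-\ve_i^*(b))_i$ is a strict embedding $B(\infty)\hookrightarrow B(\infty)\otimes B_i$. Its image is $\{\bar b\otimes(-m)_i\mid \ve_i^*(\bar b)=0,\ m\ge0\}$.
\end{thm}

Throughout, $\iota=(\cdots,i_2,i_1)$ is a sequence in $I$ such that $i_k\ne i_{k+1}$ and every letter occurs infinitely often. We call $k\geq1$ a \emph{position}, and $(\cdots,i_{k+1},i_k)$ a \emph{tail} of $\iota$. For $b\in B(\infty)$ put
\begin{equation}\label{string}
b_0=b,\qquad b_k=\theta_{i_k}b_{k-1},\qquad x_k=\ve^*_{i_k}(b_{k-1}).
\end{equation}
Then $b_k=u_\infty$ for large $k$, and the Kashiwara embedding is $\Psi_\iota(b)=(\cdots,x_2,x_1)$. For $\lambda\in P_+$ there is also an embedding $\Psi_\iota^\lambda$ of $B(\lambda)$, and by \cite{K4,N1} its image is
\begin{equation}\label{Blam}
\Img\Psi^\lambda_\iota=\{\Psi_\iota(b)\mid \ve_i^*(b)\le\langle h_i,\lambda\rangle\text{ for all }i\in I\}.
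\end{equation}

\subsection{Polyhedral realizations}

Let $k^+$ and $k^-$ be the next and the previous position carrying the letter $i_k$, with $k^-=0$ if there is no previous one. Put $\beta_0=0$ and
\[
\beta_k=x_k+\sum_{k<l<k^+}a_{i_k,i_l}x_l+x_{k^+}.
\]
We use the operators $S_k$ of \cite{NZ} and their variants $S'_k$ of \cite{Ka1}:
\begin{equation}\label{Sk}
S_k\psi=\begin{cases}\psi-\psi_k\beta_k&(\psi_k>0),\\ \psi-\psi_k\beta_{k^-}&(\psi_k\le0),\end{cases}
\qquad
S'_k\psi=\begin{cases}\psi-\beta_k&(\psi_k>0),\\ \psi&(\psi_k=0),\\ \psi+\beta_{k^-}&(\psi_k<0).\end{cases}
\end{equation}
If $\psi$ has integer coefficients, then $S_k\psi=(S'_k)^{|\psi_k|}\psi$. Let $\Xi_{\iota,r}$ (resp.\ $\Xi'_{\iota,r}$) be the smallest set containing $x_r$ and stable under all $S_k$ (resp.\ $S'_k$). Thus $\Xi_{\iota,r}\subset\Xi'_{\iota,r}$. Put $\Xi_\iota=\bigcup_{r\ge1}\Xi_{\iota,r}$. The \emph{positivity condition} requires that $\psi_k\ge0$ whenever $\psi\in\Xi_\iota$ and $k^-=0$.

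\begin{thm}[\cite{NZ}]\label{NZthm}
Under the positivity condition,
\[
\Img\Psi_\iota=\{\bx\in\Z^\infty\mid\psi(\bx)\ge0\text{ for all }\psi\in\Xi_\iota\}.
\]
\end{thm}

For $\lambda\in P_+$ and $k^-=0$, put $\lambda^{(i_k)}=\langle h_{i_k},\lambda\rangle-x_k-\sum_{l<k}a_{i_k,i_l}x_l$. Define $\widehat S_k$ on affine functions by the formula for $S_k$, with $\beta_{k^-}$ replaced by $-\lambda^{(i_k)}$ when $k^-=0$. The pair $(\iota,\lambda)$ is \emph{ample} if all functions generated from the $x_r$ and the $\lambda^{(i)}$ by the $\widehat S_k$ have non-negative constant terms. In that case these functions cut out $\Img\Psi_\iota^\lambda$ \cite{N1}.

\subsection{Adapted and weakly adapted sequences}

\begin{defn}
\begin{enumerate}
\item (\cite{KN1}) The sequence $\iota$ is \emph{adapted} if, whenever $i\sim j$, the letters $i$ and $j$ alternate in $\iota$.
\item We call $\iota$ \emph{weakly adapted} if, whenever $i\sim j$, the letter $j$ occurs at most once between any two consecutive occurrences of $i$.
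\end{enumerate}
\end{defn}

Adapted sequences are weakly adapted, and so are tails of weakly adapted sequences. For any Cartan matrix of rank $3$, the sequence $(\cdots,3,2,1,3,2,1,2,1)$ is weakly adapted. It is not adapted if $3\sim1$ or $3\sim2$.

\section{Monomial and trail descriptions of polyhedral realizations}

\subsection{Adapted sequences}

Let $\iota$ be adapted. We identify the position of the $s$-th occurrence of $i$ with the pair $(s,i)$. For $i\sim j$, put $p_{j,i}=1$ if $j$ first occurs before $i$ does, and $p_{j,i}=0$ otherwise. Then
\begin{equation}\label{betas}
\beta_{s,i}=x_{s,i}+x_{s+1,i}+\sum_{j\sim i}a_{ij}x_{s+p_{j,i},j}.
\end{equation}
Let $\mathcal Y$ be the free abelian group on the symbols $x_{s,i}$ with $s\in\Z$ and $i\in I$. Define $\beta_{s,i}\in\mathcal Y$ by \eqref{betas} for all $s\in\Z$. For $\psi\in\mathcal Y$ put
\[
\varphi_i(\psi)=\max_s\sum_{t\le s}\psi_{t,i},\qquad \ve_i(\psi)=\max_s\Bigl(-\sum_{t>s}\psi_{t,i}\Bigr).
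\]
Both maxima are attained at the same values of $s$.
\begin{itemize}
\item If $\varphi_i(\psi)>0$, put $\tf_i\psi=\psi-\beta_{s,i}$ for the smallest such $s$. Note that $\psi_{s,i}>0$.
\item If $\ve_i(\psi)>0$, put $\te_i\psi=\psi+\beta_{s,i}$ for the largest such $s$. Note that $\psi_{s+1,i}<0$ and $\tf_i\te_i\psi=\psi$.
\end{itemize}
In the remaining cases the operators are undefined. This is the monomial crystal of $\g^L$ in additive notation. For a position $r=(s,i)$, let $\cM_r$ be the set of elements obtained from $x_r$ by the operators $\tf_j$. It is isomorphic to the crystal $B(\varpi_i)$ of $\g^L$ \cite{K3,Nj2}.

\begin{thm}\label{thmA}
Let $\g$ be any symmetrizable Kac-Moody algebra and let $\iota$ be adapted.
\begin{enumerate}
\item[(i)] The sequence $\iota$ satisfies the positivity condition.
\item[(ii)] For each position $r$ we have $\Xi'_{\iota,r}=\cM_r$ and $\Xi_{\iota,r}\subset\cM_r\subset\conv\Xi_{\iota,r}$, where $\conv$ denotes the convex hull.
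\item[(iii)] $\Img\Psi_\iota=\{\bx\in\Z^\infty\mid\psi(\bx)\ge0\text{ for all }r\ge1,\ \psi\in\cM_r\}$.
\end{enumerate}
\end{thm}

Part (iii) is Conjecture 4.1 of \cite{Ka2}.

\begin{cor}\label{corA}
If $\iota$ is adapted, then $(\iota,\lambda)$ is ample for every $\lambda\in P_+$.
\end{cor}

\begin{ex}
The first inclusion in (ii) can be strict. Let $n=2$, $a_{12}=-1$, $a_{21}=-2$ and $\iota=(\cdots,2,1,2,1)$. For $r=(s,2)$, the set $\Xi_{\iota,r}$ consists of
\[
x_{s,2},\qquad 2x_{s+1,1}-x_{s+1,2},\qquad x_{s+1,2}-2x_{s+2,1},\qquad -x_{s+2,2}.
\]
The crystal $\cM_r$ also contains the midpoint of the second and third functions.
\end{ex}

\subsection{Sequences satisfying the positivity condition}

\begin{thm}\label{thmB}
The following are equivalent.
\begin{enumerate}
\item[(a)] The sequence $\iota$ is weakly adapted.
\item[(b)] Every tail of $\iota$, including $\iota$ itself, satisfies the positivity condition.
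\end{enumerate}
If $m_{ij}=\infty$ whenever $i\sim j$, they are also equivalent to the following.
\begin{enumerate}
\item[(c)] The sequence $\iota$ satisfies the positivity condition.
\end{enumerate}
\end{thm}

Without the assumption on the $m_{ij}$, (c) does not imply (a); see Example \ref{exA3}. In that generality, Proposition \ref{local} gives a necessary and sufficient condition for (c) in terms of $\Img\Psi_\iota$. We do not have one in terms of the letters of $\iota$ alone.

\begin{ex}\label{exA3}
Let $\g$ be of type ${\rm A}_3$ and $\iota=(\cdots,1,2,3,2,1,2)$, with any continuation. The letter $2$ occurs twice between the positions $2$ and $2^+=6$, so $\iota$ is not weakly adapted. Put
\[
(\xi_1,\dots,\xi_6)=(x_1,\ x_2-x_3,\ x_3,\ x_4-x_5,\ x_5-x_6,\ x_6).
\]
Modulo the $x_l$ with $l\ge7$, we have
\[
(\beta_1,\dots,\beta_6)\equiv(\xi_1-\xi_2,\ \xi_2-\xi_5,\ \xi_3-\xi_4,\ \xi_4,\ \xi_5,\ \xi_6),\qquad \beta_l\equiv0\quad(l\geq7).
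\]
Let $G$ be the set of integral $\psi\equiv\sum_t n_t\xi_t$ with all $n_t\in\Z_{\ge0}$. It contains every $x_r$. If $k\le6$ and $\psi_k>0$, then $n_k>0$. If $k\le6$ and $\psi_k<0$, then $k\in\{3,5,6\}$ and $n_{k-1}>0$. If $k\geq7$, then $k^-\ge4$. Hence $G$ is stable under all $S'_k$. Since $\psi_1,\psi_2,\psi_4\ge0$ on $G$, the positivity condition holds.
\end{ex}

\subsection{Arbitrary sequences}

Let $V(\varpi_i)$ be the integrable irreducible $\g^L$-module over $\Q$ with highest weight vector $u$ of weight $\varpi_i$. The following notion is that of \cite{BZ}, in a form similar to \cite{J}.

\begin{defn}
Let $\bj=(j_N,\dots,j_1)$ be a reduced word. An \emph{$i$-trail} for $\bj$ is a tuple $c=(c_1,\dots,c_N)\in\Z_{\ge0}^N$ such that $F_{j_N}^{c_N}\cdots F_{j_1}^{c_1}F_iu$ is a non-zero vector of weight $s_{j_N}\cdots s_{j_1}\varpi_i$. We put
\begin{equation}\label{dk}
d_k(c)=c_k-\Bigl\langle H_{j_k},\ \varpi_i-\alpha_i^L-\sum_{l<k}c_l\alpha^L_{j_l}\Bigr\rangle\qquad(1\le k\le N).
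\end{equation}
\end{defn}

There are finitely many $i$-trails for $\bj$, because the weight determines $\sum_k c_k$.

Now let $\iota$ be arbitrary. We define elements $w_k\in W$, starting from the identity for $k=0$. If $s_{i_k}w_{k-1}$ is longer than $w_{k-1}$, we call $k$ \emph{essential} and put $w_k=s_{i_k}w_{k-1}$. Otherwise we put $w_k=w_{k-1}$.

For $0\le k\le N$, let $k_1<\dots<k_M$ be the essential positions $l$ with $k<l\le N$. The word $(i_{k_M},\dots,i_{k_1})$ is reduced. We set
\[
\Tr^N_{k,i}=\Bigl\{\sum_{t=1}^Md_t(c)\,x_{k_t}\ \Big|\ c\text{ is an $i$-trail for }(i_{k_M},\dots,i_{k_1})\Bigr\},\qquad
\Tr_{k,i}=\bigcup_{N\ge k}\Tr^N_{k,i}.
\]

\begin{thm}\label{thmC}
Let $\g$ be any symmetrizable Kac-Moody algebra and let $\iota$ be arbitrary.
\begin{enumerate}
\item[(i)] If $\bx=\Psi_\iota(b)$, then $\ve_i^*(b)=\max\bigl(\{0\}\cup\{\psi(\bx)\mid\psi\in\Tr_{0,i}\}\bigr)$.
\item[(ii)] A point $\bx\in\Z^\infty_{\ge0}$ lies in $\Img\Psi_\iota$ if and only if $x_k=0$ for every inessential $k$, and $\psi(\bx)\le0$ for every essential $k$ and every $\psi\in\Tr_{k,i_k}$.
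\item[(iii)] If $x_l=0$ for all $l>N$, it suffices in (i) and (ii) to use the finite sets $\Tr^N_{k,i}$ with $k\le N$.
\end{enumerate}
\end{thm}

In particular, $\Img\Psi_\iota\cap\Z^N$ is always the set of lattice points of a rational polyhedral cone. By \eqref{Blam}, $\Img\Psi_\iota^\lambda$ is obtained from $\Img\Psi_\iota$ by adding the inequalities $\psi\le\langle h_i,\lambda\rangle$ for $i\in I$ and $\psi\in\Tr_{0,i}$.

\begin{ex}
Let $\g$ be of type ${\rm A}_3$ and $\iota=(\cdots,2,1,2,3,2,1)$. This sequence violates the positivity condition \cite{N1}. The essential positions are $1,\dots,6$, and
\[
\Tr_{1,1}=\{x_4+x_6-x_3,\ x_6-x_2,\ x_5-x_2-x_4\},\quad \Tr_{2,2}=\{x_4-x_3\},\quad \Tr_{4,2}=\{x_6-x_5\}.
\]
The sets $\Tr_{k,i_k}$ for $k=3,5,6$ are empty. So $\Img\Psi_\iota\subset\Z^6_{\ge0}$ is given by $x_3\ge x_4+x_6$, $x_2\ge x_6$ and $x_2+x_4\ge x_5\ge x_6$.
\end{ex}

\section{Stability of $\cA_r$}\label{stab}

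In this section $\iota$ is weakly adapted and $r$ is a fixed position.

\subsection{Admissible vectors}

We write $k\to l$ if $i_k\sim i_l$ and $l<k<l^+$. For $v\in\Z^\infty_{\ge0}$ put
\[
\psi^{r,v}=x_r-\sum_lv_l\beta_l.
\]
With $v_0=0$, its coefficients are
\begin{equation}\label{coef}
\psi^{r,v}_k=\delta_{k,r}+\sum_{l:\,k\to l}|a_{i_l,i_k}|\,v_l-v_k-v_{k^-}.
\end{equation}

\begin{lem}\label{mesh}
If $k^-\ne0$, then $k\to l$ if and only if $l\to k^-$.
\end{lem}

\begin{proof}
Both relations require $i_l\sim i_k$ and $l<k$. The first adds the condition $k<l^+$, and the second adds $k^-<l$. If only the first held, $i_k$ would occur twice between $l$ and $l^+$. If only the second held, $i_l$ would occur twice between $k^-$ and $k$.
\end{proof}

By symmetrizability, there are positive integers $\nu_i$ with $\nu_ia_{ji}=\nu_ja_{ij}$. Choose disjoint sets $\Gamma_i$ with $|\Gamma_i|=\nu_i$. For each pair $i\sim j$, attach $|a_{ji}|$ half-edges to every vertex of $\Gamma_i$ and $|a_{ij}|$ half-edges to every vertex of $\Gamma_j$. The two totals agree, so we can match them. We obtain a graph, possibly with multiple edges, in which exactly $|a_{ji}|$ edges lead from each vertex of $\Gamma_i$ to $\Gamma_j$.

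A \emph{representation} of dimension $v$ consists of the following data over $\Q$.
\begin{itemize}
\item For each position $k$ and each $p\in\Gamma_{i_k}$, vector spaces $V_{k,p}$ and $U_{k,p}$ of dimensions $v_k$ and $\delta_{k,r}$, and a linear map $V_{k,p}\to U_{k,p}$.
\item For each $k\to l$ and each edge $e$ joining $p\in\Gamma_{i_k}$ to $q\in\Gamma_{i_l}$, a linear map $g_{k,l,e}:V_{k,p}\to V_{l,q}$.
\end{itemize}
Put $V_{0,p}=0$ and consider
\[
V_{k,p}\xrightarrow{\ \sigma_{k,p}\ }M_{k,p}:=U_{k,p}\oplus\bigoplus_{l:\,k\to l}\ \bigoplus_{e}V_{l,q}\xrightarrow{\ \tau_{k,p}\ }V_{k^-,p},
\]
where $e$ runs over the edges joining $p$ to a vertex $q\in\Gamma_{i_l}$. The components of $\sigma_{k,p}$ are all the given maps with source $V_{k,p}$. If $k^-\neq0$, the map $\tau_{k,p}$ is zero on $U_{k,p}$ and equals $g_{l,k^-,e}$ on the summand indexed by $(l,e)$. By Lemma \ref{mesh} this is well defined, and every given map with target $V_{k^-,p}$ is a component of $\tau_{k,p}$. Formula \eqref{coef} becomes
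\begin{equation}\label{euler}
\psi^{r,v}_k=\dim M_{k,p}-v_k-v_{k^-}\qquad(p\in\Gamma_{i_k}).
\end{equation}

\begin{defn}
A vector $v\in\Z_{\ge0}^\infty$ is \emph{$r$-admissible} if there is a representation of dimension $v$ in which every $\sigma_{k,p}$ is injective and every $\tau_{k,p}\sigma_{k,p}$ is zero. We put $\cA_r=\{\psi^{r,v}\mid v\text{ is $r$-admissible}\}$.
\end{defn}

The zero vector is $r$-admissible, so $x_r\in\cA_r$. If $v\ne0$ is $r$-admissible and $k$ is least with $v_k>0$, then $V_{k,p}$ injects into $M_{k,p}=U_{k,p}$, so $k=r$. Thus
\begin{equation}\label{supp}
v_l>0\ \Longrightarrow\ l\ge r.
\end{equation}

\subsection{Actions of the operators}

\begin{prop}\label{key}
Let $v$ be $r$-admissible and $\psi=\psi^{r,v}$.
\begin{enumerate}
\item[(i)] If $\psi_k>0$, then $v+\be_k$ is $r$-admissible.
\item[(ii)] If $\psi_k<0$, then $k^-\ne0$, $v_{k^-}>0$, and $v-\be_{k^-}$ is $r$-admissible.
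\end{enumerate}
In particular, $\cA_r$ is stable under all $S'_k$ and $S_k$.
\end{prop}

\begin{proof}
Fix a representation as in the definition of admissibility.

(i) By \eqref{euler}, for every $p\in\Gamma_{i_k}$ we have
\[
\dim\ker\tau_{k,p}\ge\dim M_{k,p}-v_{k^-}>v_k.
\]
Choose $\xi_p\in\ker\tau_{k,p}$ outside the image of $\sigma_{k,p}$. Adjoin a new basis vector to each $V_{k,p}$, and extend $\sigma_{k,p}$ by sending it to $\xi_p$. This defines the maps out of the enlarged spaces. The maps into them are the old maps followed by the inclusions.

The spaces $M_{k,p}$ and the maps $\tau_{k,p}$ involve only positions smaller than $k$, so they are unchanged. Hence both conditions hold at $k$. For $m\ne k$, the map $\sigma_{m,q}$ is unchanged and takes values in the old space $M_{m,q}$, on which $\tau_{m,q}$ is unchanged. So both conditions hold at $m$.

(ii) Since $\sigma_{k,p}$ is injective and $\tau_{k,p}\sigma_{k,p}=0$, formula \eqref{euler} gives
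\[
0\le\operatorname{rank}\tau_{k,p}\le\dim M_{k,p}-v_k<v_{k^-}.
\]
Thus $k^-\ne0$ and $v_{k^-}>0$. Replace each $V_{k^-,p}$ by a hyperplane containing the image of $\tau_{k,p}$. Every map with target $V_{k^-,p}$ takes values in this hyperplane. By restriction we therefore obtain a representation of dimension $v-\be_{k^-}$. Both conditions are preserved under restriction.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{thmA} and Corollary \ref{corA}}\label{secA}

\begin{proof}[Proof of Theorem \ref{thmA}]
(i) Proposition \ref{key} gives $\Xi_{\iota,r}\subset\Xi'_{\iota,r}\subset\cA_r$. It also shows that an element of $\cA_r$ has $\psi_k\ge0$ whenever $k^-=0$. Hence the positivity condition holds. This argument applies to every weakly adapted $\iota$.

(ii) Suppose that $\psi\in\Xi'_{\iota,r}$ and $\tf_i\psi=\psi-\beta_{s,i}$. Then $\psi_{s,i}>0$, so $s\ge1$ and $\tf_i\psi=S'_{s,i}\psi$. Hence $\cM_r\subset\Xi'_{\iota,r}\subset\cA_r$.

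Conversely, we prove $\psi=\psi^{r,v}\in\cM_r$ for $r$-admissible $v$, by induction on $\sum_lv_l$. The case $v=0$ is clear. For $v\ne0$, put $m=\max\{l^+\mid v_l>0\}$ and $i=i_m$. By \eqref{supp} we have $m>r$. Since $\beta_l$ involves only $x_l,\dots,x_{l^+}$, it follows that $\psi_m=-v_{m^-}<0$ and $\psi_k=0$ for $k>m$. Thus $\ve_i(\psi)>0$, and $\te_i\psi=\psi+\beta_{s,i}$ with $\psi_{s+1,i}<0$. Proposition \ref{key} (ii), applied at the position $(s+1,i)$, shows that $s\ge1$ and that $v-\be_{s,i}$ is $r$-admissible. By induction $\te_i\psi\in\cM_r$, and so $\psi=\tf_i\te_i\psi\in\cM_r$. Therefore
\[
\cM_r=\Xi'_{\iota,r}=\cA_r.
\]

It remains to show that the integral points of $K=\conv\Xi_{\iota,r}$ are stable under the $S'_k$. Let $\psi=\sum_ac_a\psi^a$ be an integral convex combination of elements $\psi^a\in\Xi_{\iota,r}$, and suppose that $\psi_k>0$. Replacing each $\psi^a$ with $\psi^a_k>0$ by $S_k\psi^a$ gives a point $\psi-t\beta_k\in K$ with $t\ge\psi_k\ge1$. By convexity, $\psi-\beta_k\in K$. If $\psi_k<0$, the same argument with those $\psi^a$ having $\psi_k^a<0$ gives $\psi+\beta_{k^-}\in K$.

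(iii) By (ii), the sets $\Xi_{\iota,r}$ and $\cM_r$ define the same region. Now apply (i) and Theorem \ref{NZthm}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
Insert the $n$ letters before position $1$, in the order of their first occurrences in $\iota$, and label the new positions $(0,j)$. The resulting sequence $\iota^\sharp$ is adapted, with the same $p_{j,i}$. For a position $r$ of $\iota^\sharp$ and a vector $v$ that is $r$-admissible for $\iota^\sharp$, put
\[
\widehat\psi^{\,r,v}=x_r+\sum_jv_{0,j}\lambda^{(j)}-\sum_{s\ge1,\,j}v_{s,j}\beta_{s,j},
\]
where $x_r$ is read as $0$ if $r$ is a new position.

By \eqref{betas}, the linear part of $\lambda^{(j)}$ is obtained from $-\beta_{0,j}$ by setting the new coordinates equal to zero. So $\widehat\psi^{\,r,v}$ and $\psi^{r,v}$ have the same coefficient at each position $k$ of $\iota$. Consequently, if $S_k\psi^{r,v}=\psi^{r,v'}$ is the step given by Proposition \ref{key}, then $\widehat S_k\widehat\psi^{\,r,v}=\widehat\psi^{\,r,v'}$.

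The functions $\widehat\psi^{\,r,v}$ thus form a set stable under the $\widehat S_k$. It contains each coordinate $x_r$ of $\iota$ (take $v=0$) and each $\lambda^{(i)}$ (take $r=(0,i)$ and $v=\be_r$). The constant term of $\widehat\psi^{\,r,v}$ is $\sum_jv_{0,j}\langle h_j,\lambda\rangle\ge0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

Put $C=\Img\Psi_\iota$. If $k^-=0$, then $\be_k=\Psi_\iota(\tf_{i_k}u_\infty)\in C$. The `only if' part of the next proposition is essentially the argument of \cite{NZ}.

\begin{prop}\label{local}
An arbitrary $\iota$ satisfies the positivity condition if and only if the following hold for all $\bx\in C$ and $k\ge1$.
\begin{enumerate}
\item[(P1)] If $\beta_k(\bx)>0$, then $\bx-\be_k\in C$.
\item[(P2)] If $\beta_k(\bx)<0$, then $\bx+\be_{k^+}\in C$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume positivity, so that $\Xi_\iota$ cuts out $C$. Let $\psi\in\Xi_\iota$ and $\beta_k(\bx)>0$. Then $\psi(\bx-\be_k)$ is at least $\psi(\bx)$ if $\psi_k\le0$, and at least $(S_k\psi)(\bx)$ if $\psi_k>0$. This proves (P1). Similarly, if $\beta_k(\bx)<0$, then $\psi(\bx+\be_{k^+})$ is at least $\psi(\bx)$ or $(S_{k^+}\psi)(\bx)$, according to the sign of $\psi_{k^+}$. This proves (P2).

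Conversely, assume (P1) and (P2). Let $\psi$ be non-negative on $C$. For $k^-=0$ we have $\psi_k=\psi(\be_k)\ge0$. Since the $x_r$ are non-negative on $C$, it suffices to show that each $S_k\psi$ is non-negative on $C$.

Let $\bx\in C$ and $\psi_k\neq0$. Put $t=\beta_k(\bx)$ if $\psi_k>0$, and $t=\beta_{k^-}(\bx)$ if $\psi_k<0$. Then
\[
(S_k\psi)(\bx)=\psi(\bx)-t\psi_k=\psi(\bx-t\be_k).
\]
If $t\psi_k\le0$, this is non-negative. If $t\psi_k>0$, then $|t|$ applications of (P1) or (P2) give $\bx-t\be_k\in C$, and it is again non-negative.
\end{proof}

Fix $i\sim j$. Divide the subsequence of $\iota$ formed by the letters $i,j$ into maximal runs of equal letters. Let $R_1,R_2,\dots$ be the corresponding sets of positions, in increasing order.

\begin{lem}\label{runs}
If $\iota$ satisfies the positivity condition, then $|R_t|=1$ for $2\le t<m_{ij}$.
\end{lem}

\begin{proof}
Suppose not, and let $m\ge2$ be least with $|R_m|\ge2$, so that $m<m_{ij}$. Put $k_t=\min R_t$ and $j_t=i_{k_t}$. Define
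\[
c_1=0,\qquad c_2=1,\qquad c_{t+1}=-a_{j_{t+1},j_t}c_t-c_{t-1}.
\]
After multiplying the terms of odd index by $(a_{j_2,j_1}/a_{j_1,j_2})^{1/2}$, the recursion becomes $\tilde c_{t+1}=\rho\tilde c_t-\tilde c_{t-1}$ with $\rho=(a_{ij}a_{ji})^{1/2}$. If $\rho\ge2$, the $\tilde c_t$ increase. Otherwise $\rho=2\cos(\pi/m_{ij})$, and $\tilde c_t=\sin((t-1)\pi/m_{ij})/\sin(\pi/m_{ij})$. In both cases $c_t>0$ for $2\le t\le m+1$.

We claim that $\bx^{(t)}=\sum_{s=2}^tc_s\be_{k_s}$ lies in $C$ for $2\le t\le m+1$. This holds for $t=2$, because $k_2^-=0$. Suppose it holds for some $t\le m$, and put $l=k_{t+1}^-=\max R_{t-1}$. The $l$-th coordinate of $\bx^{(t)}$ is $c_{t-1}$, since either $t=2$ or $R_{t-1}=\{k_{t-1}\}$. Hence $\beta_l(\bx^{(t)})=-c_{t+1}$. Applying (P2) $c_{t+1}$ times gives $\bx^{(t+1)}\in C$, which proves the claim.

Since $k_m^+\in R_m$, we have $\beta_{k_m}(\bx^{(m+1)})=c_m$. By (P1), the point $\mathbf y=\bx^{(m+1)}-c_m\be_{k_m}$ lies in $C$. For $l=k_{m+1}^-$, the function $S_lx_l=x_l-\beta_l$ belongs to $\Xi_\iota$ and takes the value $-c_{m+1}<0$ at $\mathbf y$. This contradicts Theorem \ref{NZthm}.
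\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Weakly adapted sequences satisfy the positivity condition by \S\ref{secA}, and their tails are weakly adapted. So (a) implies (b), and (b) trivially implies (c).

Suppose that (a) fails. Then some $j\sim i_k$ occurs twice between $k$ and $k^+$. For the tail $(\cdots,i_{k+1},i_k)$ and the pair $i_k,j$, we have $|R_2|\ge2$. As $m_{i_k,j}\ge3$, Lemma \ref{runs} shows that (b) fails. For $\iota$ itself, the same occurrences of $j$ lie in a run $R_t$ with $t\ge2$. If $m_{i_k,j}=\infty$, Lemma \ref{runs} shows that (c) fails.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

We show that $\ve_i^*$ obeys a recursion which is the tropicalization of a recursion for a matrix coefficient of $V(\varpi_i)$.

\begin{lem}\label{crys}
Fix $j\in I$. For $b\in B(\infty)$ write $b'=\te_j^{\max}b$ and $\zeta(b)=-\varphi_j(b)$. If $\Psi_i(b)=\bar b\otimes(-m)_i$, then $\Psi_i(b')=\bar b'\otimes(-m')_i$, where
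\begin{equation}\label{trop}
\begin{array}{lll}
m'=m,&\zeta(b)=\zeta(\bar b)+a_{ji}m&(i\ne j),\\[2pt]
m'=\min(m,-\zeta(\bar b)),\quad&\zeta(b)=\min(m,\zeta(\bar b)+2m)\quad&(i=j).
\end{array}
\end{equation}
In particular,
\begin{equation}\label{epsrec}
\ve_i^*(b)=\ve_i^*(b')\quad(i\ne j),\qquad \ve_j^*(b)=\max\bigl(\ve_j^*(b'),\zeta(b)\bigr).
\end{equation}
\end{lem}

\begin{proof}
The formulas for $\zeta(b)$ are the tensor product rule for $\varphi_j$. For $i\ne j$, the operator $\te_j$ acts only on the left factor. For $i=j$, it acts on the right factor until $m$ has decreased to at most $\varphi_j(\bar b)$. After that it acts only on the left factor, since doing so increases $\varphi_j$ of that factor. This proves \eqref{trop}.

For \eqref{epsrec}, recall that $m=\ve_i^*(b)$ and $m'=\ve_i^*(b')$. When $i=j$, both $m'$ and $\zeta(b)$ are at most $m$. The first equals $m$ if $\zeta(\bar b)+m\le0$, and the second equals $m$ otherwise.
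\end{proof}

Fix $i\in I$ and a reduced word $\bj=(j_N,\dots,j_1)$. Put $\mu_k=s_{j_k}\cdots s_{j_1}\varpi_i$. As $\bj$ is reduced, $n_k=\langle H_{j_k},\mu_{k-1}\rangle$ is non-negative. Put $u_0=u$ and $u_k=F_{j_k}^{(n_k)}u_{k-1}$, where $F^{(m)}=F^m/m!$. The vector $u_k$ spans the weight space of weight $\mu_k$, and $E_{j_k}u_{k-1}=0$.

We extend scalars to $\Q(t_1,\dots,t_N)$. For a vector $\xi$, let $[\xi]_k$ be the coefficient of $u_k$ in its component of weight $\mu_k$. Define
\[
y_j(t)=\exp(tF_j)\,t^{-H_j},\qquad
\Phi_\bj(t_1,\dots,t_N)=\bigl[y_{j_N}(t_N)\cdots y_{j_1}(t_1)F_iu\bigr]_N.
\]
For the empty word, $\Phi_\emptyset=0$. On a vector of weight $\gamma$, the operator $y_j(t)$ acts as $\sum_{m\ge0}t^{m-\langle H_j,\gamma\rangle}F_j^{(m)}$. Moreover, the map $c\mapsto(d_k(c))_k$ of \eqref{dk} is injective, being unitriangular. Therefore
\begin{equation}\label{expand}
\Phi_\bj=\sum_{c:\ i\text{-trail for }\bj}\kappa_c\,t_1^{d_1(c)}\cdots t_N^{d_N(c)},
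\end{equation}
where all $\kappa_c\in\Q$ are non-zero and the monomials are distinct.

\begin{lem}\label{geom}
Let $N\ge1$, $j=j_N$ and $\bj'=(j_{N-1},\dots,j_1)$. Put $z_{N-1}=t_N$, and for $k=N-1,\dots,1$ define
\begin{equation}\label{lift}
\begin{array}{lll}
t'_k=t_k,&z_{k-1}=z_k\,t_k^{\,a_{j,j_k}}&(j_k\ne j),\\[4pt]
t'_k=\dfrac{t_k}{1+z_kt_k},\quad&z_{k-1}=\dfrac{z_kt_k^2}{1+z_kt_k}\quad&(j_k=j).
\end{array}
\end{equation}
Then $\Phi_\bj(t_1,\dots,t_N)=\Phi_{\bj'}(t'_1,\dots,t'_{N-1})+\delta_{ij}z_0$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{sl2}
[y_j(t)\xi]_N=[\exp(tE_j)\xi]_{N-1}\qquad\text{for all }\xi.
\end{equation}
Decompose $V(\varpi_i)$ into irreducible modules for $\langle E_j,H_j,F_j\rangle$, each spanned by weight vectors. The weight spaces of weights $\mu_{N-1}$ and $\mu_N$ are one-dimensional, so only the summand generated by $u_{N-1}$ contributes to either side. For $\xi=F_j^{(p)}u_{N-1}$ with $0\le p\le n_N$, both sides equal $\binom{n_N}{p}t^p$. This proves \eqref{sl2}.

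Next, we have
\[
\exp(z_kE_j)\,y_{j_k}(t_k)=y_{j_k}(t'_k)\exp(z_{k-1}E_j).
\]
For $j_k\ne j$, this follows from $[E_j,F_{j_k}]=0$ and $[H_{j_k},E_j]=a_{j,j_k}E_j$. For $j_k=j$, it is the following identity in $SL_2$, which acts on $V(\varpi_i)$ by integrability:
\[
\begin{pmatrix}1&z_k\\0&1\end{pmatrix}\begin{pmatrix}t_k^{-1}&0\\1&t_k\end{pmatrix}
=\begin{pmatrix}(t'_k)^{-1}&0\\1&t'_k\end{pmatrix}\begin{pmatrix}1&z_{k-1}\\0&1\end{pmatrix}.
\]
Together with \eqref{sl2}, this gives, for every $\xi$,
\[
[y_{j_N}(t_N)\cdots y_{j_1}(t_1)\xi]_N=[y_{j_{N-1}}(t'_{N-1})\cdots y_{j_1}(t'_1)\exp(z_0E_j)\xi]_{N-1}.
\]
Taking $\xi=u$ and using induction on $N$, we get $[y_{j_N}(t_N)\cdots y_{j_1}(t_1)u]_N=1$. Taking $\xi=F_iu$ and using $\exp(z_0E_j)F_iu=F_iu+\delta_{ij}z_0u$, we get the lemma.
\end{proof}

Let $B_\bj=\{b\in B(\infty)\mid\theta_{j_N}\cdots\theta_{j_1}b=u_\infty\}$. Define $\Psi_\bj:B_\bj\to\Z^N$ by \eqref{string}, with $j_k$ in place of $i_k$.

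\begin{prop}\label{eps}
If $b\in B_\bj$ and $\bx=\Psi_\bj(b)$, then
\[
\ve_i^*(b)=\max\Bigl(\{0\}\cup\Bigl\{\sum_kd_k(c)x_k\ \Big|\ c\text{ is an $i$-trail for }\bj\Bigr\}\Bigr).
\]
\end{prop}

\begin{proof}
For a Laurent polynomial $f$, let $\deg_\bx f$ be its degree when $t_k$ is given degree $x_k$, with $\deg_\bx0=-\infty$. Extend this to rational functions by $\deg_\bx(f/g)=\deg_\bx f-\deg_\bx g$. By \eqref{expand}, we must prove that $\ve_i^*(b)=\max(0,\deg_\bx\Phi_\bj)$.

Call a rational function \emph{positive} if it is a quotient of non-zero polynomials with non-negative coefficients. For positive $f$ and $g$ we have $\deg_\bx(f+g)=\max(\deg_\bx f,\deg_\bx g)$. All $t'_k$ and $z_k$ are positive. By Lemma \ref{geom} and induction, each $\Phi_\bj$ is therefore positive or zero.

We use induction on $N$. For $N=0$ we have $b=u_\infty$, and the claim is clear. Let $N\ge1$ and $j=j_N$. Apply Lemma \ref{crys} to $\Psi_{j_k}(b_{k-1})=b_k\otimes(-x_k)_{j_k}$ for $k=N,\dots,1$. It gives
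\[
\Psi_{j_k}(b'_{k-1})=b'_k\otimes(-x'_k)_{j_k},
\]
with $x'_k$ and $\zeta(b_{k-1})$ determined by \eqref{trop}. Since $b_N=u_\infty$ and $x_N\ge0$, we find $x'_N=0$, $b'_{N-1}=u_\infty$ and $\zeta(b_{N-1})=x_N$. Hence $b'\in B_{\bj'}$ and $\Psi_{\bj'}(b')=\bx':=(x'_{N-1},\dots,x'_1)$.

Taking degrees in \eqref{lift} gives exactly the recursion \eqref{trop}, with the same initial value $\deg_\bx z_{N-1}=x_N$. Thus $\deg_\bx t'_k=x'_k$ and $\deg_\bx z_0=\zeta(b)$. Since $\Phi_{\bj'}$ is positive or zero, it follows that $\deg_\bx\bigl(\Phi_{\bj'}(t')\bigr)=\deg_{\bx'}\Phi_{\bj'}$. Lemma \ref{geom} now yields
\[
\deg_\bx\Phi_\bj=\begin{cases}\deg_{\bx'}\Phi_{\bj'}&(i\ne j),\\ \max\bigl(\deg_{\bx'}\Phi_{\bj'},\zeta(b)\bigr)&(i=j).\end{cases}
\]
The induction hypothesis for $b'$, together with \eqref{epsrec}, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
\emph{Step 1: inessential positions.} The operators $\theta_i$ are idempotent and satisfy the braid relations. We recall the reason for the latter. By Kashiwara's involution it suffices to consider the $\te_i^{\max}$. Every element of $B(\infty)$ comes from some $B(\lambda)$ under a map commuting with the $\te_i$ \cite{K1}. If $s_is_j$ has finite order, each $\{i,j\}$-component of $B(\lambda)$ is a Demazure crystal for the longest element of $\langle s_i,s_j\rangle$. By \cite{K2}, both sides of the braid relation send such a component to its highest element.

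Thus $\theta_w$ is well defined for $w\in W$, and $b_k=\theta_{w_k}b$ in \eqref{string}. If $k$ is inessential, then $w_{k-1}$ has a reduced expression with leftmost factor $s_{i_k}$. So $b_{k-1}$ lies in the image of $\theta_{i_k}$, which gives $x_k=0$ and $b_k=b_{k-1}$.

Fix $N$, and let $\bj$ be the reduced word formed by the essential positions $k\le N$. We have shown that $\Psi_\iota(b)\in\Z^N$ if and only if $b\in B_\bj$. In that case $\Psi_\iota(b)$ is $\Psi_\bj(b)$ with zeros inserted at the inessential positions.

\emph{Step 2: points of $\Z^N$.} By Step 1 and Proposition \ref{eps}, statement (i) holds for $\bx\in\Z^N$ with $\Tr^N_{0,i}$ in place of $\Tr_{0,i}$.

Write $\bj=(j_M,\dots,j_1)$ and $\bj''=(j_M,\dots,j_2)$. By Theorem \ref{kas}, a point $(x_M,\dots,x_1)$ lies in $\Img\Psi_\bj$ if and only if $x_1\ge0$ and $(x_M,\dots,x_2)=\Psi_{\bj''}(\bar b)$ for some $\bar b\in B_{\bj''}$ with $\ve^*_{j_1}(\bar b)=0$. By Proposition \ref{eps}, the last equality says that the functions of all $j_1$-trails for $\bj''$ are non-positive at $(x_M,\dots,x_2)$. Induction on $M$ shows that (ii) holds for $\bx\in\Z^N$, with the sets $\Tr^N_{k,i_k}$ for $k\le N$.

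\emph{Step 3: increasing $N$.} Let $c$ be an $i$-trail for $(j_{M-1},\dots,j_1)$. Appending $c_M=\langle H_{j_M},\mu_{M-1}\rangle$ gives an $i$-trail for $(j_M,\dots,j_1)$, with $d_M=0$ and the other $d_k$ unchanged. Hence $\Tr^N_{k,i}\subset\Tr^{N+1}_{k,i}$. A point of $\Z^N$ lies in $\Z^{N'}$ for every $N'\ge N$, so Step 2 applies to all such $N'$. This proves (i), (ii) and (iii).
\end{proof}

\end{document}
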